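\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{conventions}{Notation and Conventions}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cone}{/\!\!/}
\newcommand{\Bred}{\widetilde B{}^{2}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\colim}{colim}

\title{Infinitesimal thickenings by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
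S.~W\"uthrich has shown that the $I$-adic tower over a regular quotient, such as
Baker's tower between $E(n)$ and $K(n)$, can be realized by algebra spectra, whichever
algebra structure is chosen on the quotient. We give a short proof. The fibre of the
unit of the quotient is the augmentation ideal of an even $\EE_2$-algebra. This
exhibits the quotient as a base change from a polynomial algebra, and truncating the
polynomial algebra produces the whole tower at once.
\end{abstract}

\maketitle

\section{Introduction}

The coefficient ring of Morava $K$-theory $K(n)$ is the quotient of that of
Johnson--Wilson theory $E(n)$ by a regular ideal $I_n$. Baker \cite{baker} realized
the quotients by all the powers of $I_n$ as a tower of $E(n)$-modules, and W\"uthrich
\cite{wue} proved that they can be realized as a tower of $MU$-algebras. Our purpose
is to give a simpler proof of the general theorem behind the latter result.

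Let $R$ be a commutative $\Sph$-algebra which is even, that is, has no homotopy in
odd degrees. Let $x=(x_1,\ldots,x_n)$ be a regular sequence of homogeneous elements
of $R_*$ and $J$ the ideal it generates. A \emph{regular quotient algebra} is any
$R$-algebra $L$ whose unit induces an isomorphism $R_*/J\cong L_*$. If $T$ is a
further $R$-algebra and $x$ is regular on $T_*$, we put $F=T\wedge_R L$ and
$I=J\cdot T_*$ and call $(T,F)$ a \emph{regular pair}. In \cite{wue} it is also
required that $T_*$ be commutative and that no $x_i$ be a zero divisor. We need
neither condition.

\begin{thm}[W\"uthrich {\cite[Thm.~1.1]{wue}}]\label{main}
For every regular pair $(T,F)$ there are $R$-algebras $T/I^s$ and maps of $R$-algebras
\[
T\lra\cdots\lra T/I^{s+1}\lra T/I^s\lra\cdots\lra T/I=F
\]
which induce on homotopy rings the canonical projections
\[
T_*\lra\cdots\lra T_*/I^{s+1}\lra T_*/I^s\lra\cdots\lra T_*/I.
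\]
\end{thm}

The original proof starts from the tower of modules built in \cite{sw} and makes it
multiplicative one stage at a time, using Lazarev's singular extensions \cite{laz}.
The derivations needed for this come from a calculation of the topological Hochschild
cohomology of each stage. Our argument uses neither the tower of modules nor these
calculations, and it does not reproduce the calculations.

We start instead from a known way of making quotients. By work of Lurie \cite{rot}
and Hahn--Wilson \cite{hw}, there is an $\EE_2$-algebra $P$ with
$P_*=R_*[y_1,\ldots,y_n]$, and it can be truncated by polynomial degree. Such algebras
have even cells (Ausoni--Bay{\i}nd{\i}r--Moulinos \cite[Prop.~3.11]{abm}, Wagner
\cite[Lemma~B.1]{wag}, the latter following Hahn and Wilson). So there are
$\EE_2$-maps $\varphi\colon P\to R$ with $y_i\mapsto x_i$, and the truncations can be
base changed along $\varphi$. See \cite{bm} for a recent account of this method. It
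yields a tower over \emph{some} algebra structure on $R/J$, whereas the structure in
Theorem~\ref{main} is prescribed.

What we add is that $\varphi$ can be adapted to $L$. For formal reasons the pullback
$R\times_L R$ is an $\EE_2$-algebra, although $L$ is only associative. It is even, so
$P$ maps to it, and this gives $\varphi$ together with an equivalence of algebras
$R\wedge_P R\simeq L$ (Theorem~\ref{presentation}). The closest precedent that we
know is the description by Hopkins and Lurie of Morava $K$-theories over a
Lubin--Tate spectrum as Thom spectra over tori \cite[\S3]{hl}. The $\EE_2$-structure
on $R\times_L R$ is akin to the one found by Francis on the fibre of the map from the
Hochschild cohomology of an algebra to the algebra \cite[Thm.~1.1]{fra}.

In Section~\ref{poly} we recall the algebra $P$ and prove its mapping property, since
we need it for several variables of arbitrary even degrees. In Section~\ref{stab} we
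construct the $\EE_2$-structure on $R\times_L R$. In Section~\ref{thick} we combine
the two.

\begin{conventions}
We work with $\infty$-categories \cite{ha}, so all limits, colimits and smash
products are derived. Modules, algebras and $\EE_2$-algebras are over $R$, and
$\wedge$ means $\wedge_R$. We write $\cA$ for the $\infty$-category of associative
$R$-algebras. It is symmetric monoidal under $\wedge$, with unit object $R$. Smash
products, limits and geometric realizations in $\cA$ are computed on underlying
modules \cite[\S\S3.2.2--3.2.4]{ha}. By Dunn additivity \cite[Thm.~5.1.2.2]{ha}, an
$\EE_2$-algebra is the same thing as a monoid in $\cA$.

The model category of $R$-algebras of \cite{ekmm} presents $\cA$ (see \cite{sch} and
\cite[Thm.~4.1.8.4]{ha}). To make a sequence under $T$ strict, one represents its
maps by fibrations and maps a cofibrant model of $T$ to the limit.
\end{conventions}

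\section{Polynomial $\EE_2$-algebras}\label{poly}

A \emph{graded} module $M$ is a sequence of modules $M(w)$, indexed by weights
$w\geq0$, which add under smash products. We forget the grading by passing to
$\bigvee_w M(w)$. This functor is a symmetric monoidal left adjoint, so it preserves
free $\EE_2$-algebras and colimits of $\EE_2$-algebras.

For every even integer $d$, the free associative $\Sph$-algebra on $S^d$, graded by
word length, refines to a graded $\EE_2$-ring \cite[\S3]{hw}. The structure comes from
Lurie's $\EE_2$-monoidal functor $k\mapsto S^{2k}$ \cite[Prop.~5.1.13]{rot}. Take
$d=|x_i|$, extend scalars to $R$ and call the result $R[y_i]$. We put
\[
P=R[y_1]\wedge\cdots\wedge R[y_n].
\]
This is a graded $\EE_2$-algebra with $P_*=R_*[y_1,\ldots,y_n]$, and $P(w)$ is the
free module on the monomials of length $w$. Let $\mm=(y_1,\ldots,y_n)\subseteq P_*$.

Discarding the weights $\geq s$ is a localization $M\mapsto M_{<s}$ of graded modules.
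A map which is an equivalence in weights $<s$ remains so after smashing with any
graded module, so this localization is symmetric monoidal \cite[Prop.~2.2.1.9]{ha}.
We obtain a sequence of $\EE_2$-algebras
\begin{equation}\label{trunc}
P\lra\cdots\lra P_{<s+1}\lra P_{<s}\lra\cdots\lra P_{<1}=R
\end{equation}
with $\pi_*(P_{<s})=P_*/\mm^s$. We augment $P$ by the map $\varepsilon\colon P\to R$
from \eqref{trunc}. The goal of this section is the following statement.

\begin{prop}\label{mapping}
Let $q\colon Q\to R$ be a map of $\EE_2$-algebras whose fibre is even, and let
$u_i\in\pi_{|x_i|}(\fib q)$ for $1\leq i\leq n$. Then there is a map of
$\EE_2$-algebras $f\colon P\to Q$ with $qf\simeq\varepsilon$ and $f_*(y_i)=u_i$.
\end{prop}

The proof is a standard cell induction. Let
$\FF(X)=\bigvee_{k\geq0}\EE_2(k)_+\wedge_{\Sigma_k}X^{\wedge k}$ be the free
$\EE_2$-algebra on a graded module $X$, augmented by sending $X$ to zero. Call a graded
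$\EE_2$-algebra $C$ \emph{connected} if its unit $R\to C(0)$ is an equivalence. It is
then augmented by $C\to C_{<1}$. For a map of graded modules $X\to C$, we write $C/X$
for the cofibre and $C\cone X$ for the pushout of $R\leftarrow\FF(X)\to C$ in graded
$\EE_2$-algebras.

\begin{lem}\label{cell}
If $C$ is connected and $X$ is concentrated in weight $w\geq1$, then the natural map
$C/X\to C\cone X$ is an equivalence in weights $\leq w$.
\end{lem}

\begin{proof}
As functors of the algebra $C$ under $\FF(X)$, both sides commute with geometric
realization. By the standard free resolution of connected algebras under $\FF(X)$, we
may thus assume that $C=\FF(X\vee Y)$, with $Y$ in positive weights. Then
$C\cone X=\FF(Y)$, and $C$ is the wedge of $\FF(Y)$, $X$ and summands of weight $>w$.
\end{proof}

To count cells we use the bar construction $BC=R\wedge_C R$. If $C$ is an augmented
$\EE_2$-algebra, $BC$ is an augmented associative algebra, so that we can form
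$B^2C=R\vee\Bred C$. In any stable presentably symmetric monoidal $\infty$-category,
and so for graded modules, $\Bred$ is the double suspension of the functor of
indecomposables (\cite[\S2]{fra}; see also \cite[Thm.~1.3]{bama} and
\cite[\S5.2.3]{ha}). We only need the following consequence:
\begin{equation}\label{bar}
\Bred\text{ preserves colimits},\qquad \Bred\FF(X)\simeq\Sigma^2X.
\end{equation}

\begin{lem}\label{even}
Each $(B^2P)(w)$ is a wedge of even suspensions of $R$.
\end{lem}

\begin{proof}
As $B$ commutes with smash products, it suffices to treat $R[y]$, with $|y|=d$ even.
The $R[y]$-module $R$ is the cofibre of multiplication by $y$. Hence the augmentation
ideal $N$ of $B(R[y])$ is $\Sigma^{d+1}R$, placed in weight one. The $k$th layer of
the skeleton filtration of $B(B(R[y]))$ is $(\Sigma N)^{\wedge k}$, which lies in
weight $k$. So the part of weight $w$ is $\Sigma^{w(d+2)}R$.
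\end{proof}

\begin{proof}[Proof of Proposition~\ref{mapping}]
We construct connected algebras $C_1\to C_2\to\cdots$ over $P$ such that $C_w\to P$ is
an equivalence in weights $\leq w$. Let $C_1=\FF(P(1))$. For $w\geq2$, let $X_w$ be
the fibre of $C_{w-1}(w)\to P(w)$, placed in weight $w$, and let
$C_w=C_{w-1}\cone X_w$. The null-homotopy of $X_w\to P$ defines a map $C_w\to P$,
which has the required property by Lemma~\ref{cell}. Thus $P\simeq\colim_w C_w$.

By \eqref{bar}, we have $\Bred C_1\simeq\Sigma^2P(1)$ and cofibre sequences
\[
\Sigma^2X_w\lra\Bred C_{w-1}\lra\Bred C_w .
\]
Inductively, $\Bred C_{w-1}$ vanishes in weights $\geq w$. Since a bar construction in
weight $w$ depends only on the weights $\leq w$ of the algebra, we find
\[
\Sigma^3X_w\simeq(B^2C_w)(w)\simeq(B^2P)(w).
\]
By Lemma~\ref{even}, $X_w$ is a wedge of odd suspensions of $R$.

Now forget the gradings and work with augmented $\EE_2$-algebras. The classes $u_i$
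define a map $C_1\to Q$. Given a map $C_{w-1}\to Q$, its restriction to $\FF(X_w)$
corresponds to a map of modules $X_w\to\fib q$. This is null, as $\fib q$ is even, and
so the given map extends over $C_w$. In the colimit we obtain $f$.
\end{proof}

\section{The stabilizer of the unit}\label{stab}

Let $\varphi\colon C\to R$ be a map of $\EE_2$-algebras, viewed as a map of monoids in
$\cA$. Every object of $\cA$ is a module over the unit object $R$, so restriction
along $\varphi$ is a functor $\varphi^*\colon\cA\to\LMod_C(\cA)$ to left $C$-modules
in $\cA$. As $\wedge$ preserves geometric realizations in $\cA$, this functor has a
left adjoint \cite[Prop.~4.6.2.17]{ha}
\[
\varphi_!\colon\LMod_C(\cA)\lra\cA,\qquad \varphi_!N=R\wedge_C N,
\]
given by the two-sided bar construction in $\cA$. Thus $\varphi_!N$ is an $R$-algebra,
and its underlying module is the usual relative smash product.

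We recall a general fact. Let a monoidal $\infty$-category $\mathcal C$ act from the
left on an $\infty$-category $\mathcal N$. An \emph{endomorphism object} of
$N\in\mathcal N$ is an object $E\in\mathcal C$ with a map $e\colon E\cdot N\to N$ that
induces equivalences $\Map(A,E)\simeq\Map(A\cdot N,N)$ for all $A\in\mathcal C$. Such
an $E$ is a monoid acting on $N$ through $e$, and every action of a monoid on $N$ is
the restriction of this one along a map of monoids to $E$
\cite[Cors.~4.7.1.40, 4.7.1.41]{ha}.

\begin{prop}\label{stabilizer}
Let $L$ be any $R$-algebra, with unit $\eta$, and form the pullback
\[
\xymatrix{Q\ar[r]^-q\ar[d]_-p & R\ar[d]^-\eta\\ R\ar[r]^-\eta & L}
\]
in $\cA$. Then $Q$ refines to an $\EE_2$-algebra and $p$, $q$ refine to
$\EE_2$-maps, in such a way that $\eta$ refines to a map $q^*R\to p^*L$ in
$\LMod_Q(\cA)$.
\end{prop}

\begin{proof}
As $R$ is a monoid in $\cA$ and $L$ a module over it, the slice $\cA_{/R}$ is monoidal
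and acts on $\cA_{/L}$ \cite[\S2.2.2]{ha}, by
\[
(A\xrightarrow{a}R)\cdot(A'\xrightarrow{b}L)
=(A\wedge A'\xrightarrow{a\wedge b}R\wedge L=L).
\]
A monoid in $\cA_{/R}$ is a map of monoids $a\colon A\to R$. A module over it in
$\cA_{/L}$ is an $A$-module in $\cA$ together with an $A$-linear map to $a^*L$.

Consider the object $\eta$ of $\cA_{/L}$. The functor $a\mapsto a\cdot\eta$ is
composition with $\eta$, and its right adjoint is pullback along $\eta$. Hence
$p\in\cA_{/R}$ is an endomorphism object of $\eta$, and the counit
$p\cdot\eta\to\eta$ has underlying map $q$. It follows that $Q$ is a monoid in $\cA$,
that $p$ is a map of monoids, and that $Q$ acts on $R$ with action map
$q\colon Q\wedge R\to R$, in such a way that $\eta\colon R\to p^*L$ is $Q$-linear.

Finally, the unit object $R$ of $\cA$ is its own endomorphism object. So the action of
$Q$ on $R$ is obtained by restriction along a map of monoids $Q\to R$, whose
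underlying map is the action map $q$.
\end{proof}

\section{Constructing the infinitesimal thickenings}\label{thick}

We will deduce Theorem~\ref{main} from the following description of regular quotient
algebras.

\begin{thm}\label{presentation}
Let $L$ be a regular quotient algebra, with $L_*\cong R_*/(x_1,\ldots,x_n)$. There are
a map of $\EE_2$-algebras $\varphi\colon P\to R$ with $\varphi_*(y_i)=x_i$ and an
equivalence of $R$-algebras $\varphi_!P_{<1}\simeq L$.
\end{thm}

One calculation of homotopy groups serves for both theorems.

\begin{lem}\label{homotopy}
Let $\varphi\colon P\to R$ be a map of $\EE_2$-algebras with $\varphi_*(y_i)=x_i$, and
let $M$ be an $R$-module such that $x$ is regular on $M_*$. Then the unit of
$\varphi_!P_{<s}$ induces an isomorphism
\[
M_*/J^sM_*\cong\pi_*(M\wedge\varphi_!P_{<s}).
\]
\end{lem}

\begin{proof}
We have $M\wedge\varphi_!P_{<s}\simeq M\wedge_P P_{<s}$, where $P$ acts on $M$ through
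$\varphi$. Consider the K\"unneth spectral sequence \cite[Thm.~IV.4.1]{ekmm}
\[
\Tor^{P_*}_{*,*}(M_*,P_*/\mm^s)\Longrightarrow\pi_*(M\wedge_P P_{<s}).
\]
For $s=1$, the left hand side is the Koszul homology of $x$ on $M_*$, so the higher
$\Tor$ groups vanish. They therefore vanish for all $s$, because $P_*/\mm^s$ has a
finite filtration whose quotients are sums of shifts of $P_*/\mm$. Hence the edge map
from $M_*\otimes_{P_*}P_*/\mm^s=M_*/J^sM_*$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{presentation}]
Let $Q$, $p$ and $q$ be as in Proposition~\ref{stabilizer}. The fibre of $q$ is the
fibre of $\eta$, and $\eta_*$ is surjective with kernel $J$. So $p$ maps
$\pi_*(\fib q)$ isomorphically onto $J\subseteq R_*$. In particular, $\fib q$ is even
and has classes $u_i$ with $p_*(u_i)=x_i$. Choose $f\colon P\to Q$ as in
Proposition~\ref{mapping} and put $\varphi=pf$.

Restricting the map $q^*R\to p^*L$ along $f$, we get a map
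$P_{<1}=\varepsilon^*R\to\varphi^*L$ in $\LMod_P(\cA)$. Its adjoint is a map of
$R$-algebras $\varphi_!P_{<1}\to L$. The units identify the homotopy groups of both
algebras with $R_*/J$, by Lemma~\ref{homotopy} for $M=R$ and by assumption,
respectively. So this map is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\varphi$ as in Theorem~\ref{presentation}. Regard \eqref{trunc} as a sequence
in $\LMod_P(\cA)$ and apply $T\wedge\varphi_!(-)$. The result is a sequence of
$R$-algebras
\[
T/I^s:=T\wedge\varphi_!P_{<s}
\]
under $T\wedge\varphi_!P\simeq T$, which ends in $T\wedge L=F$. By
Lemma~\ref{homotopy} for $M=T$, the ring homomorphism $T_*\to\pi_*(T/I^s)$ is
surjective with kernel $J^sT_*=I^s$. As the maps of the sequence are maps under $T$,
they induce the canonical projections.
\end{proof}

\begin{rem}
As in \cite{wue}, each $T/I^{s+1}\to T/I^s$ is a singular extension by a wedge of
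suspensions of $F$. Indeed, for $X=P(s)$ the augmentation maps $P\to P\cone X$ to
$R\to R\cone X=\FF(\Sigma X)$. After discarding the weights $>s$, this square becomes,
by Lemma~\ref{cell}, the pullback on the left below, in which $R\vee\Sigma X$ is the
trivial square-zero extension. Applying $T\wedge\varphi_!(-)$, which is exact on
underlying modules, gives the pullback of $R$-algebras on the right.
\[
\xymatrix{P_{<s+1}\ar[r]\ar[d] & P_{<s}\ar[d] && T/I^{s+1}\ar[r]\ar[d] & T/I^s\ar[d]\\
R\ar[r] & R\vee\Sigma X && F\ar[r] & F\vee\Sigma(F\wedge X)}
\]
\end{rem}

\end{document}
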